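# EXCLUSION PROCESSES IN HIGHER DIMENSIONS: SHORT PROOFS FOR PRODUCT MEASURES AND CONVERGENCE

Claude

*Autonomous unpublished manuscript*

Bramson and Liggett determined which product measures are stationary for the exclusion process on a countable set, and showed that on $Z^d$ these have an exponential form. They also proved that the process started from a suitable profile measure converges to a mixture of stationary profile measures. We give short, self-contained proofs of all three results. The first is read off from centered test functions, and the second from a maximum principle for a function with two values. For the third, we show that in any limit of the coupled system, the order relations among the coordinates are independent of each extremal stationary coordinate. No moment assumption is needed.

**1. Introduction.** This paper concerns the exclusion process $\eta_t$ of Spitzer [15] on a countable set $S$. The kernel $p(x,y)$ is stochastic and satisfies the usual condition $\sup_y\sum_x p(x,y)<\infty$. On cylinder functions the generator is

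$$\Omega f(\eta)=\sum_{x,y}p(x,y)\,\eta(x)[1-\eta(y)]\,[f(\eta_{x,y})-f(\eta)],$$

where $\eta_{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. We write $T_t$ for the semigroup and $\mu(f)$ for $\int f\,d\mu$. A probability measure $\mu$ is stationary if and only if $\mu(\Omega f)=0$ for every cylinder function $f$. See Chapters I and VIII of [12] for this and other background.

We first recall what is known. For translation invariant kernels on $Z^d$, the stationary measures that are themselves translation invariant were found by Liggett [11]. Andjel [2] proved convergence to a mixture of Bernoulli measures from translation invariant initial laws. For inhomogeneous stationary measures on $Z$, see [5]. The study of such measures for $d\ge2$ was begun by Bramson and Liggett [4], whose principal results include the following:

1. A necessary and sufficient condition for a product measure to be stationary, for general $S$ (Theorem 1 of [4]).
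2. The classification of the stationary product measures on $Z^d$ (Theorems 2 and 3 of [4]).
3. Convergence from profile initial measures to a mixture of stationary profile measures (Theorem 8 of [4]).

Kraaij [9] extended statement 1 to a wider class of conservative systems with finite range kernels, and Amir, Bahadoran, Busani and Saada [1] answered some of the questions of [4] for ladders. We know of no proofs of statements 2 and 3 other than the original ones. Here all three statements are proved at full strength, without using any result of [4].

Section 2 treats statement 1. The proof in [4] tests stationarity on products of occupation variables and must then reduce products of any length to those of length one and two. We center the variables first, as is customary in fluctuation theory (see, e.g., [10]). The longer products then impose no condition at all.

Section 3 treats statement 2. In [4] it is derived from two propositions, by way of a case analysis along lines and a volume growth argument. We observe instead that a certain ratio is a weighted average of its own translates and takes at most two values, so that it is constant. Comparing a harmonic function with a translate is a familiar device from the theory of Choquet and Deny [6], but their theorem is not needed.

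Sections 4 and 5 treat statement 3, which has by far the longest proof in [4]. We keep two ideas from that proof: the process is coupled to the whole family of stationary measures, and the mixture is determined by expected numbers of discrepancies, which decrease in time. The elimination of opposite discrepancies goes back to [11]. The simplification has two sources. First, Lemma 3 gives an exact independence statement for the limiting coupling, which replaces the approximate conditioning and recoupling argument of [4]. Second, we work with the difference of two discrepancy counts. This difference is dominated automatically, so no tail estimate uniform in time is required. The ordering of the stationary measures, which [4] takes from its Theorem 6, is a by-product of Lemma 3.

**2. Product stationary measures: general $S$.** Given $\alpha:S\to(0,1)$, let $\nu_\alpha$ be the product measure with density $\alpha(x)$ at $x$, and put $\pi=\alpha/(1-\alpha)$.

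THEOREM 1. *The measure $\nu_\alpha$ is stationary if and only if both of the following hold:*

(a) $\displaystyle\sum_{x:\,\alpha(x)=\alpha(y)}[p(x,y)-p(y,x)]=0$ *for every $y$;*

(b) $\pi(x)p(x,y)=\pi(y)p(y,x)$ *whenever $\alpha(x)\ne\alpha(y)$.*

PROOF. The mean current from $x$ to $y$ under $\nu_\alpha$ is

$$j(x,y)=[1-\alpha(x)][1-\alpha(y)]\,[\pi(x)p(x,y)-\pi(y)p(y,x)].$$

Fix $x\neq y$, and let $f^{01}$ and $f^{10}$ denote $f$ evaluated with $(\eta(x),\eta(y))$ reset to $(0,1)$ and to $(1,0)$. By independence, the jumps between $x$ and $y$ in the two directions together contribute

$$j(x,y)\,\nu_\alpha(f^{01}-f^{10})$$

to $\nu_\alpha(\Omega f)$. The functions $f_F=\prod_{z\in F}[\eta(z)-\alpha(z)]$, for finite $F\subset S$, span the cylinder functions. For $f=f_F$, the contribution above vanishes unless $F\subset\{x,y\}$, since any other site of $F$ supplies an independent factor of mean zero. Thus $\nu_\alpha(\Omega f_F)=0$ when $|F|\ge3$, and trivially when $F=\varnothing$, while

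$$\nu_\alpha(\Omega f_{\{x,y\}})=j(x,y)[\alpha(y)-\alpha(x)],\qquad \nu_\alpha(\Omega f_{\{y\}})=\sum_x j(x,y).$$

The first expression vanishes for all $x\ne y$ exactly when (b) holds. In that case, the second is $\alpha(y)[1-\alpha(y)]$ times the sum in (a). $\square$

Multiplying (a) by $\pi(y)$ and adding (b) over the remaining $x$, we see that stationarity of $\nu_\alpha$ implies

$$\sum_x\pi(x)p(x,y)=\pi(y),\qquad y\in S. \tag{1}$$

This form of the condition is the one used in [9].

**3. Product stationary measures: $S=Z^d$.** From now on, $S=Z^d$ and $p(x,y)=p(y-x)$. Let $K=\{z:p(z)>0\}$.

THEOREM 2. (a) *If $\pi(x)=\pi(0)e^{\langle x,v\rangle}$ with $v\in R^d$, then $\nu_\alpha$ is stationary if and only if*

$$p(z)=e^{\langle z,v\rangle}p(-z)\qquad\text{whenever }\langle z,v\rangle\ne0. \tag{2}$$

(b) *If $K$ generates the group $Z^d$ and $\nu_\alpha$ is stationary, then $\pi$ has this form for some $v\in R^d$.*

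PROOF. (a) Condition (a) of Theorem 1 holds because $\{z:\langle z,v\rangle=0\}$ is symmetric about the origin. Condition (b) of that theorem is (2).

(b) Fix $u\in K$ and set $r(x)=\pi(x+u)/\pi(x)$. By Theorem 1(b), either $r(x)=1$ or $r(x)p(-u)=p(u)$. So $r$ takes at most two values. Using (1) at $y+u$ and at $y$ gives

$$\sum_{z\in K}p(z)\pi(y-z)\,[r(y-z)-r(y)]=\pi(y+u)-r(y)\pi(y)=0 .$$

Since $r$ takes at most two values, no two of the brackets have opposite signs, and hence they all vanish. Every $z\in K$ is therefore a period of $r$, and $r$ is constant.

The vectors $u$ for which $\pi(x+u)/\pi(x)$ does not depend on $x$ form a group. We have shown that this group contains $K$, so it is $Z^d$. Consequently $\log[\pi(x)/\pi(0)]$ is additive in $x$, as required. $\square$

**4. Coupling of profile measures.** In this section and the next, $d\ge2$, the kernel is irreducible, and $v\in Z^d\setminus\{0\}$ is fixed. Let

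$$G=\{g\in Z^d:\langle g,v\rangle=0\}.$$

Following [4], a measure is *$v$-homogeneous* if it is invariant under translations by $G$. It is *$v$-profile* if, in addition, its density at $x$ tends to $0$ as $\langle x,v\rangle\to-\infty$ and to $1$ as $\langle x,v\rangle\to+\infty$.

Choose $w\in Z^d$ so that $\langle w,v\rangle$ is positive and as small as possible, and let $L=\{kw:k\in Z\}$. Every site is then uniquely the sum of an element of $L$ and an element of $G$. Let $\theta$ be the indicator function of $\{x:\langle x,v\rangle>0\}$, and let $\mathcal M$ be the class of $v$-homogeneous probability measures $\lambda$ with

$$\sum_{x\in L}\lambda\{\eta:\eta(x)\ne\theta(x)\}<\infty. \tag{3}$$

Such measures are $v$-profile. Condition (3) is equivalent to condition (42) of [4], because the strip used there meets all cosets of $G$ in the same finite, positive number of sites. We call a measure *extremal* if it is an extreme point of the set of stationary $v$-homogeneous probability measures. An extremal stationary $v$-profile measure in the sense of [4] has this property.

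We use the graphical construction of Harris [7]. The ordered pairs $(x,y)$ of distinct sites carry independent Poisson clocks of rates $p(y-x)$. A ring of the clock of $(x,y)$ makes the replacement

$$(\eta(x),\eta(y))\ \longrightarrow\ (\eta(x)\wedge\eta(y),\ \eta(x)\vee\eta(y)).$$

Each site is involved in rings at rate at most $2$. By comparison with a subcritical branching process, the rings in a time interval of length less than $1/2$ join the sites into finite clusters. So countably many configurations can be run with the same clocks, and the joint process is Feller and commutes with translations. All couplings below are of this kind, with the clocks independent of the initial states. Two elementary properties will be needed.

*Discrepancies.* A pair $(\eta,\zeta)$ has a positive discrepancy at $x$ if $\zeta(x)>\eta(x)$, and a negative one if $\zeta(x)<\eta(x)$. If the two sites involved in a ring carry discrepancies of opposite signs, both discrepancies die. If they carry two of the same sign, nothing changes. A lone discrepancy stays put or moves to the other site, keeping its sign, and none is ever created. We may therefore follow discrepancies individually. Call $\eta$ and $\zeta$ *comparable* if $\eta\le\zeta$ or $\zeta\le\eta$. No discrepancy of a comparable pair can die, so

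$$\text{if $\eta_0,\zeta_0$ are comparable, then so are $\eta_t,\zeta_t$, and }\ \eta_t\le\zeta_t\iff\eta_0\le\zeta_0. \tag{4}$$

*Sorting.* A ring sorts the values at two sites, a point of view familiar from card shuffling [3]. By a *path* we mean a sequence $\Gamma=(z_1,\dots,z_n)$ of distinct sites with $p(z_{i+1}-z_i)>0$ for each $i<n$. Let $E_\Gamma$ be the event that the rings in $[0,1]$ involving sites of $\Gamma$ are, in order, exactly $n$ repetitions of

$$(z_1,z_2),\ (z_2,z_3),\ \dots,\ (z_{n-1},z_n).$$

This event has positive probability. On it, nothing enters or leaves $\Gamma$, and the rings perform a bubble sort: a configuration that starts with $k$ particles on $\Gamma$ has them on the last $k$ sites of $\Gamma$ at time $1$.

LEMMA 1. *Suppose that $(\eta_0,\zeta_0)$ has a $v$-homogeneous joint law with both marginals in $\mathcal M$. Then*

$$D(t)=\sum_{x\in L}P\{\zeta_t(x)>\eta_t(x)\}$$

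*is finite and nonincreasing, and for all sites $x,y$,*

$$\lim_{t\to\infty}P\{\zeta_t(x)>\eta_t(x),\ \zeta_t(y)<\eta_t(y)\}=0. \tag{5}$$

PROOF. At a discrepancy, one of the two configurations differs from $\theta$, so $D(0)<\infty$ by (3). Fix $s<t$, and let $q(x,y)$ be the probability that there is a positive discrepancy at $x$ at time $s$ which is at $y$ at time $t$. Since $q(x+g,y+g)=q(x,y)$ for $g\in G$,

$$D(t)=\sum_{y\in L}\sum_x q(x,y)=\sum_{x\in L}\sum_y q(x,y)\le D(s).$$

(The middle equality is the mass transport principle; see [13].) This proves the first assertion. It also shows that $D(s)-D(t)=\sum_{x\in L}h(x)$, where $h(x)$ is the probability that there is a positive discrepancy at $x$ at time $s$ which dies by time $t$. As $h$ is invariant under $G$, we have $h(x)\le D(s)-D(t)$ for every site $x$.

For (5), take a path $\Gamma$ from $x$ to $y$, with $n$ sites. Suppose that $\Gamma$ carries discrepancies of both signs at time $s$, and that $E_\Gamma$, shifted in time by $s$, occurs. At time $s+1$ both configurations are sorted on $\Gamma$, so at most one sign remains there. Some opposite pair on $\Gamma$ must have died. Hence

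$$P(E_\Gamma)\,P\{\zeta_s(x)>\eta_s(x),\ \zeta_s(y)<\eta_s(y)\}\le n\,[D(s)-D(s+1)],$$

and the right-hand side tends to $0$. $\square$

Next we show that an extremal measure in $\mathcal M$ is mixing in time.

LEMMA 2. *If $\mu\in\mathcal M$ is extremal and $f$ is a cylinder function, then*

$$\lim_{t\to\infty}\int|T_tf-\mu(f)|\,d\mu=0.$$

PROOF. Start $(\eta_t,\zeta_t)$ from $\mu\times\mu$. Let $\gamma$ be a weak limit of the averages of its laws over $[0,t_k]$, for some $t_k\to\infty$. By the Feller property, $\gamma$ is stationary for the coupled process. It is $v$-homogeneous, has both marginals equal to $\mu$, and is carried by comparable pairs because of (5).

By (4), the restriction of $\gamma$ to $B=\{\eta\le\zeta\}$ is again stationary. Each of its marginals is stationary and $v$-homogeneous, and gives every set at most its $\mu$ measure. By extremality, both marginals equal $\gamma(B)\mu$. Thus $\int_B[\zeta(x)-\eta(x)]\,d\gamma=0$ for every $x$, so $\eta=\zeta$ a.s. on $B$. The same argument applies to $\{\zeta\le\eta\}$, and therefore $\gamma$ is carried by the diagonal.

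Conditioning on $\eta_0$, which is independent of $\zeta_0$, gives

$$\int|T_tf-\mu(f)|\,d\mu\le E|f(\eta_t)-f(\zeta_t)|.$$

We have just seen that the average of the right-hand side over $[0,t_k]$ tends to $0$. The left-hand side is nonincreasing in $t$, since $T_t$ is a contraction on $L^1(\mu)$. So it tends to $0$. $\square$

The following lemma is the main step. The order relations in a limiting coupling were already settled in the remote past, which an extremal coordinate has forgotten.

LEMMA 3. *Let $(\eta^i_t)_{i\in I}$ be countably many coupled processes, with independent initial configurations whose laws are in $\mathcal M$. Let $\gamma$ be a weak limit of their joint law along a sequence $t_k\to\infty$, and let $\mathcal O$ be the $\sigma$-field generated by the events $\{\eta^j\le\eta^l\}$, $j,l\in I$. Then, under $\gamma$:*

(a) *any two coordinates are a.s. comparable;*

(b) *a coordinate $\eta^i$ whose initial law $\mu$ is extremal has law $\mu$ and is independent of $\mathcal O$.*

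PROOF. Part (a) follows from (5). In (b), the law of $\eta^i$ is $\mu$ by stationarity. Fix $s>0$, and pass to a subsequence along which the joint law at time $t_k-s$ converges to some $\gamma'$. By the Feller property, the coupled process started from $\gamma'$ has law $\gamma$ at time $s$.

Part (a) applies to $\gamma'$ as well. So by (4), the indicator of any $B\in\mathcal O$ is a.s. the same at times $0$ and $s$ for this process. For a cylinder function $f$, it follows that

$$\left|\int_B[f(\eta^i)-\mu(f)]\,d\gamma\right|=\left|\int_B[T_sf(\eta^i)-\mu(f)]\,d\gamma'\right|\le\int|T_sf-\mu(f)|\,d\mu .$$

The left-hand side does not involve $s$, so it is $0$ by Lemma 2. $\square$

**5. Convergence to a mixture of profile measures.** We keep the setting of Section 4 and make the hypothesis of Theorem 8 of [4]:

$$\text{for each }a\in(0,1),\text{ there is an extremal }\mu^a\in\mathcal M\text{ with }\mu^a\{\eta:\eta(0)=1\}=a. \tag{6}$$

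Let $\mu^0$ and $\mu^1$ be the point masses on the empty and full configurations, and put $\rho_a(x)=\mu^a\{\eta:\eta(x)=1\}$.

Suppose that the family in Lemma 3 contains coordinates $\eta^a$ and $\eta^b$ with initial laws $\mu^a$ and $\mu^b$, where $0<a<b<1$. Then

$$\eta^a\le\eta^b\qquad\gamma\text{-a.s.} \tag{7}$$

Otherwise, by Lemma 3(a), the event $\{\eta^b\le\eta^a\}$ would have positive probability. By Lemma 3(b), conditioning on it would not change the laws of $\eta^a$ and $\eta^b$, and their densities at the origin would give $b\le a$.

LEMMA 4. *The map $a\mapsto\mu^a$ is weakly continuous on $[0,1]$.*

PROOF. Let $0\le a<b\le1$. There is a pair $\eta_0\le\zeta_0$ with marginals $\mu^a$ and $\mu^b$; this follows from (7), and is trivial if $a=0$ or $b=1$. For the coupled process started from this pair, the probability of a discrepancy at $x$ equals $\delta(x)=\rho_b(x)-\rho_a(x)$ at all times.

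Suppose that $x\ne y$ and $p(y-x)>0$. By irreducibility there is a path from $y$ to $x$, which the step from $x$ to $y$ closes into a cycle. For each $k$ from $1$ to the length of the cycle, remove one step of the cycle so as to leave a path $\Gamma_k$ in which $y$ is the $k$th site from the end.

If there is a discrepancy at $x$ at time $0$, then $\zeta_0$ has some number $k\ge1$ of particles on the cycle, and $\eta_0$ has fewer. On $E_{\Gamma_k}$, we then have $\zeta_1(y)=1$ and $\eta_1(y)=0$. Hence

$$\delta(y)\ge\delta(x)\min_kP(E_{\Gamma_k}).$$

Applying this along a path from $x$ to the origin gives $\delta(x)\le C_x\delta(0)=C_x(b-a)$, where $C_x$ does not depend on $a$ or $b$. So $|\mu^b(f)-\mu^a(f)|\le C_f(b-a)$ for every cylinder function $f$. $\square$

THEOREM 3. *Assume* (6), *and let $\lambda\in\mathcal M$. There is a probability measure $\sigma$ on $(0,1)$ such that*

$$\lambda T_t\ \xrightarrow{\ w\ }\ \int_{(0,1)}\mu^a\,\sigma(da)\qquad\text{as }t\to\infty .$$

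*The limit is stationary and belongs to $\mathcal M$; in particular, it is $v$-profile.*

PROOF. Let $Q$ be the set of rationals in $(0,1)$. Couple processes $\zeta_t$ and $\eta^a_t$, $a\in Q$, with independent initial configurations of laws $\lambda$ and $\mu^a$. Let $\gamma$ be a weak limit of the joint law along a sequence of times tending to infinity, and let $(\zeta,(\eta^a)_{a\in Q})$ have law $\gamma$. By compactness, it suffices to show that the law of $\zeta$ has the stated form, with a measure $\sigma$ that does not depend on the sequence.

*Form of the limit.* Put

$$A=\sup\{a\in Q:\eta^a\le\zeta\},\qquad\sup\varnothing=0,$$

and let $\sigma$ be the law of $A$ on $[0,1]$. The variable $A$ is $\mathcal O$-measurable. By Lemma 3(a) and (7), a.s. for every $a\in Q$,

$$\eta^a\le\zeta\ \text{ on }\{a<A\},\qquad \zeta\le\eta^a\ \text{ on }\{a>A\}. \tag{8}$$

Let $f$ be an increasing cylinder function. By (8) and Lemma 3(b), $E[f(\zeta)\mid\mathcal O]$ is at least $\mu^a(f)$ on $\{a<A\}$ and at most $\mu^a(f)$ on $\{a>A\}$. It always lies between $\mu^0(f)$ and $\mu^1(f)$. Lemma 4 therefore gives

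$$E[f(\zeta)\mid\mathcal O]=\mu^A(f)\qquad\text{a.s.}$$

Increasing cylinder functions determine a measure, so $\zeta$ has law $\int_{[0,1]}\mu^a\,\sigma(da)$, which is stationary and $v$-homogeneous.

Apply Lemma 1 to $\eta_t^{1/2}$ and $\zeta_t$, in both orders. Fatou's lemma then gives $\sum_{x\in L}P\{\zeta(x)\ne\eta^{1/2}(x)\}<\infty$. So the law of $\zeta$ satisfies (3), and this rules out atoms of $\sigma$ at $0$ and $1$.

*Independence of the sequence.* For $a\in Q$, set

$$D_a(t)=\sum_{x\in L}E\big[\zeta_t(x)(1-\eta^a_t(x))\big].$$

By Lemma 1, $D_a(t)$ decreases to a finite limit $D_a(\infty)$. For $a<b$ in $Q$,

$$D_a(t)-D_b(t)=\sum_{x\in L}E\big[\zeta_t(x)(\eta^b_t(x)-\eta^a_t(x))\big].$$

The term indexed by $x$ is at most $\mu^a\{\eta(x)\ne\theta(x)\}+\mu^b\{\eta(x)\ne\theta(x)\}$ in absolute value. This bound does not depend on $t$ and is summable over $L$. By dominated convergence along the sequence defining $\gamma$,

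$$D_a(\infty)-D_b(\infty)=\sum_{x\in L}E\big[\zeta(x)(\eta^b(x)-\eta^a(x))\big].$$

It follows from (7) and (8) that

$$1_{\{A>b\}}\,(\eta^b-\eta^a)\ \le\ \zeta\,(\eta^b-\eta^a)\ \le\ 1_{\{A\ge a\}}\,(\eta^b-\eta^a).$$

Take expectations, using the fact that each of $\eta^a$ and $\eta^b$ is independent of $A$, and sum over $L$. The result is

$$\sigma((b,1])\ \le\ \frac{D_a(\infty)-D_b(\infty)}{\sum_{x\in L}[\rho_b(x)-\rho_a(x)]}\ \le\ \sigma([a,1]). \tag{9}$$

The denominator is finite by (3), and is at least $b-a>0$.

The middle expression in (9) does not depend on the sequence of times. If $\sigma'$ comes from another sequence, we therefore have $\sigma((b,1])\le\sigma'([a,1])$ for all $a<b$ in $Q$. Letting $a$ and $b$ decrease to $c\in[0,1)$ gives $\sigma((c,1])\le\sigma'((c,1])$. By symmetry, $\sigma=\sigma'$. $\square$

The product measures of Section 3 give the following application, which is Corollary 3 of [4].

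COROLLARY 1. *Suppose that* (2) *holds. For $a\in(0,1)$, let $\mu^a$ be the product measure with $\pi(x)=\frac a{1-a}e^{\langle x,v\rangle}$. Then the conclusion of Theorem 3 holds for every $\lambda\in\mathcal M$.*

PROOF. These measures are stationary by Theorem 2(a), and they satisfy (3) because their tails are exponential. A $v$-homogeneous product measure is ergodic under the infinite group $G$. It is thus an extreme point of the set of all $v$-homogeneous probability measures, and so (6) holds. $\square$

REMARK. Theorem 3 is slightly more general than Theorem 8 of [4]. The kernel need not have a finite mean, and extremality is required only among $v$-homogeneous stationary measures. The second point is why Corollary 1 does not need Jung's criterion [8] for extremality, which is used in [4].

**6. Open problems.** The argument leaves two questions unanswered.

1. Formula (9) determines $\sigma$, but not explicitly in terms of $\lambda$. If $\lambda$ is ergodic under $G$, is $\sigma$ a point mass? For translation invariant initial laws on $Z$ and a kernel with nonzero mean, the analogous statement was proved by Mountford [14].
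2. Theorem 2 produces stationary product measures for vectors $v$ that are not multiples of integer vectors. Is there a convergence theorem for these? The proof of Lemma 1 does not apply as it stands, since $G$ then has rank less than $d-1$ and may be trivial.
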